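# Decidable Fragments of Strategy Logic with Imperfect Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mogavero, Murano, Perelli, and Vardi proved that satisfiability for *One-Goal Strategy Logic* (SL[1G], for short) is 2ExpTime-complete, assuming that every strategy sees the whole history of the game. We remove this assumption by letting each quantifier range over the perfect-recall strategies that are uniform for a given observation. Although model checking becomes undecidable, we find two decidable extensions of SL[1G], both closed under negation. The *layered* fragment allows any alternation of quantifiers, has the finite-model property, and is still 2ExpTime-complete. The *shallow* fragment allows partially informed agents to share strategies, lacks the bounded-model property, and is 2ExpSpace-complete. If any one of the three conditions defining the layered fragment is dropped, satisfiability is $\Sigma^1_1$-hard with only two alternations.

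## 1 Introduction

Logics for strategic reasoning describe what the components of an open system can enforce, and their satisfiability problem asks whether such a description can be met. For *Alternating-Time Temporal Logic* (ATL\*, for short) [3], this problem is 2ExpTime-complete [20]. *Strategy Logic* (SL, for short) [9, 18] quantifies over strategies explicitly, and its satisfiability problem is as hard as second-order arithmetic [19].

Between the two lies *One-Goal Strategy Logic*, in which every quantification prefix governs a single temporal goal. It adds two features to ATL\*: quantifiers may *alternate* freely, and several agents may *share* a strategy. Mogavero, Murano, Perelli, and Vardi [16, 17] showed that neither feature has a cost. Indeed, SL[1G] has the bounded tree-model property and a 2ExpTime-complete satisfiability problem.

Their proof rests on *elementariness*, which replaces a quantification over strategies by one quantification over actions for each history. This needs perfect information. A partially informed agent must act alike on histories that it cannot distinguish, and then even ATL model checking is undecidable [11].

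We determine what happens to the theorem of [16] in this setting. As in [5], each quantifier carries an observation symbol, which the model interprets. A quantifier is *informed* if it carries the perfect observation, and *uniform* otherwise. Recall is perfect and synchronous, and goals are evaluated from the actual state, which is the *objective* reading of [7]. We prove three results.

1. Satisfiability is **2ExpTime-complete**, with finite models, for *layered* sentences (Theorems 2 and 5). In these, uniform quantifiers precede informed ones, and an agent that uses uniform strategies has one imperfect observation and shares no variable.
2. It is **2ExpSpace-complete** for *shallow* sentences (Theorem 6). In these, each prefix is either informed, or uniform with one alternation. Sharing and observations are unrestricted.
3. It is **$\Sigma^1_1$-hard**, with two alternations, if any one of the conditions in the first item is dropped (Theorem 7).

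Every SL[1G] sentence is both layered and shallow, so the first item contains the main theorem of [16]. When each agent has a fixed imperfect observation and all quantifiers are uniform, we obtain the following classification (Corollary 1).

| Alternations | Without sharing | With sharing |
|---|---|---|
| none | 2ExpTime-complete | 2ExpTime-complete |
| at most one | 2ExpTime-complete | 2ExpSpace-complete |
| any larger bound, or no bound | 2ExpTime-complete | $\Sigma^1_1$-hard |

Thus each of the two features of SL[1G] survives imperfect information, while their combination does not. We leave open the exact degree of undecidability, as well as non-layered sentences with one alternation whose first quantifier blocks mix informed and uniform quantifiers.

Our procedures solve a game in which one player builds a model and the other selects the subsentences that must hold on a common play. Imperfect information becomes a rule of this game: a uniform strategy that is already running cannot be made to follow a witness chosen later. Sharing, in addition, lets uniform strategies spell an infinite word in advance. One such word at a time raises the complexity to 2ExpSpace. Several words that can be rewritten independently simulate a counter machine.

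*Related works.* Overlapping prefixes, the bits used to break cyclic dependences, and the separate treatment of the first step of a witness all come from [16]. Overlapping was later studied through unification [6], which led to the decidable flat conjunctive-goal fragment [1]. Other decidability results restrict nesting [4] or the class of structures [15]. All of these assume perfect information. Uniform strategies for ATL are studied in [21], and the resulting sets of validities are compared in [7]. Guelev [14] reduces validity for an epistemic ATL to validity for an epistemic CTL. The work on SL with imperfect information in [5, 8] concerns model checking.

All proofs are given in the appendixes.

## 2 Preliminaries

Fix finite non-empty sets $\mathrm{AP}$, $\mathrm{Ag}$, and $\mathrm{Obs}$ of *atomic propositions*, *agents*, and *observations*, with a distinguished observation $\top$. These sets are part of the input, and we put $n=|\mathrm{Ag}|$.

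A *concurrent game structure* (CGS, for short) has countable non-empty sets $\mathrm{Ac}$ of *actions* and $\mathrm{St}$ of *states*, an initial state $s_0$, a labeling $\lambda:\mathrm{St}\to2^{\mathrm{AP}}$, and a transition function $\tau:\mathrm{St}\times\mathrm{Ac}^{\mathrm{Ag}}\to\mathrm{St}$. It also has an equivalence $\sim_o$ on states for each $o\in\mathrm{Obs}$, where $\sim_\top$ is the identity. The elements of $\mathrm{Ac}^{\mathrm{Ag}}$ are *decisions*. A CGS is *bounded* if $\mathrm{Ac}$ is finite, and *finite* if $\mathrm{St}$ is finite too. *Tracks* and *paths* are the finite and infinite sequences of states that follow $\tau$. *Step* $j$ leads from position $j$ to position $j+1$, starting with $j=0$.

A *strategy* is a function $f:\mathrm{St}^+\to\mathrm{Ac}$. It is *$o$-uniform* if it agrees on words of equal length that are pointwise $\sim_o$-equivalent. It is *blind* if it depends only on the length of the word, in which case it is uniform for every observation. The *translation* of $f$ along $\rho$ is $\rho'\mapsto f(\rho\rho')$. Translation preserves uniformity. A *profile* assigns strategies to some agents. Its *outcomes* from $s$ are the paths from $s$ on which these agents follow their strategies and the others act arbitrarily.

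We use the following standard facts [10, 13, 24]. A parity condition requires the largest priority seen infinitely often to be even.

- **(F1)** An LTL formula of size $m$ can be translated, in doubly exponential time, into a deterministic parity automaton with $2^{2^{O(m)}}$ states and $2^{O(m)}$ priorities.
- **(F2)** Parity games with finitely many priorities are positionally determined on arbitrary graphs. Those with $m$ positions and $k$ priorities can be solved in time $m^{O(k)}$.
- **(F3)** Alternating parity word automata can be translated into nondeterministic Büchi automata, and their universality problem is in PSpace.

## 3 One-Goal Strategy Logic with Observations

**Syntax.** A *binding* $\flat$ assigns a variable to every agent. Agents with the same variable *share* it. A *prefix* $\wp$ for $\flat$ is a sequence of quantifiers $\langle\!\langle x\rangle\!\rangle^o$ and $[\![x]\!]^o$, with $o\in\mathrm{Obs}$, containing one quantifier for each variable in the range of $\flat$. We write $o(x)$ for the observation of $x$. The variable is *informed* if $o(x)=\top$, and *uniform* otherwise. A *block* is a maximal run of existential, or of universal, quantifiers. A prefix with $k+1$ blocks has $k$ *alternations*.

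**Definition 1 (Syntax).** *Sentences* are given by
$$\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\wp\flat\psi,$$
where $p\in\mathrm{AP}$ and the *goal* $\psi$ is an LTL formula whose atoms are sentences. Sentences of the last form are *principal*.

**Semantics.** Sentences are evaluated at states, with the usual clauses for propositions and Boolean connectives.

**Definition 2 (Semantics).** To evaluate $\wp\flat\psi$ at $s$, read $\wp$ from left to right, letting each $x$ range over the $o(x)$-uniform strategies. Through $\flat$, the chosen strategies determine a unique outcome from $s$, on which $\psi$ must hold. A sentence is *satisfiable* if it holds at the initial state of some CGS.

The sentences without uniform variables are those of SL[1G].

As a shorthand, $\exists^o a$ and $\forall^o a$ quantify a fresh variable bound to agent $a$, and $\forall(a{=}a')$ quantifies one variable bound to both agents. We omit the superscript $\top$. Agents that are not mentioned receive distinct universal variables at the end of the prefix. Finally, $\mathsf A$ and $\mathsf E$ quantify a distinct variable for every agent, universally and existentially, respectively.

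*Example 1 (A Hidden Bit).* With agents $a$ and $b$, consider
$$(\exists^o a\,\mathsf X\,\exists^o a\,\mathsf X p)\wedge\neg\,\exists^o a\,\mathsf{XX}p .$$
For $o=\top$ this sentence is unsatisfiable, since the witnesses at the successor states can be merged into one strategy. Otherwise it has a model in which $b$ first chooses a bit hidden from $o$, and $p$ then holds if $a$ repeats that bit.

## 4 Strategy Quantifications

**Two fragments.** The innermost quantifiers of a prefix only select a path, and this needs no information.

**Lemma 1 (Last Block).** *The truth of a principal sentence does not depend on the observations in its last block.*

From now on, last blocks are taken to be informed. The next two definitions apply after this normalization.

**Definition 3 (Layered Sentences).** A sentence is *layered* if the following hold.

- **(L1)** In every prefix, the uniform variables precede the informed ones.
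- **(L2)** An agent that is bound to a uniform variable somewhere in the sentence shares its variable in no binding.
- **(L3)** All uniform variables bound to the same agent have the same observation.

**Definition 4 (Shallow Sentences).** A sentence is *shallow* if each prefix either has no uniform variable, or consists of two blocks of which the first is entirely uniform.

**Elementary quantifications.** In both fragments, a prefix consists of a uniform part followed by an informed part. The elementariness theorem of [16] still applies to the latter.

**Lemma 2 (Informed Elementariness).** *Suppose that all variables of $\wp_2$ are informed, and that $\wp_2\flat\psi$ holds at $s$ under fixed strategies for the remaining variables of $\flat$. Then there is a* local witness *with the following properties.*

1. *It assigns an action to each existential variable of $\wp_2$, given a track from $s$ and actions for the earlier variables of $\wp_2$.*
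2. *Every path from $s$ whose decisions respect $\flat$, the fixed strategies, and the local witness satisfies $\psi$.*

## 5 Overlapping Obligations

Fix a layered or shallow sentence $\varphi$. We describe when the witnesses of its subsentences can be forced onto a common play.

A *type* is a set of subsentences of $\varphi$ that respects the Boolean connectives. Each principal subsentence $\wp\flat\psi$ gives two *obligations*: itself and its dual $\overline\wp\flat\neg\psi$, where $\overline\wp$ exchanges existential and universal quantifiers. A type *requires* the first if it contains the subsentence, and the second otherwise. Goals can be evaluated on sequences of types, by reading subsentences as atoms.

A *token* is a pair $(\xi,\mathrm{new})$ or $(\xi,\mathrm{old})$, where $\xi$ is an obligation. It inherits the prefix and binding of $\xi$. Intuitively, a new token starts a witness of $\xi$, and an old token continues it.

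Let $M$ be a set of tokens. Its *classes* are those of the least equivalence on agents that relates any two agents sharing a variable in some token of $M$. For a variable $x$ of $\kappa\in M$, the *pair* $(\kappa,x)$ lies in the class $[\kappa,x]$ containing the agents bound to $x$. The pair is an *owner* of this class if $x$ is existential. It is *rigid* if $\kappa$ is old and $x$ is uniform.

**Definition 5 (Overlapping Tokens).** The set $M$ is *overlapping* if the following hold.

- **(O1)** Every class has at most one owner.
- **(O2)** The graph with an edge $[\kappa,x]\to[\kappa,y]$ whenever $y$ is existential and $x$ precedes $y$ in $\kappa\in M$ is acyclic.
- **(O3)** A class containing a rigid pair has no non-rigid owner.

The first two conditions are a form of the overlapping property of [16]. The third accounts for imperfect information.

**Definition 6 (Obligation Game).** *Builder* first chooses a type $t_0$ containing $\varphi$. In round $j\geq0$, *Spoiler* chooses an overlapping set $M_j$ of available tokens, called a *move*, and Builder replies with a type $t_{j+1}$. The token $(\xi,\mathrm{new})$ is *available* if $t_j$ requires $\xi$. The token $(\xi,\mathrm{old})$ is available if $M_{j-1}$ contains a token of $\xi$, where $M_{-1}=\emptyset$. Builder wins if $(t_0,M_0)(t_1,M_1)\cdots$ satisfies
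$$\mathit{Win}=\bigwedge_\xi\mathsf G\big((\xi,\mathrm{new})\wedge\mathsf{XG}(\xi,\mathrm{old})\to\psi_\xi\big),$$
where $\psi_\xi$ is the goal of $\xi$.

This game is adequate for layered sentences. For shallow ones, we must also record which witnesses a uniform strategy copies at each step. In a shallow sentence, call an obligation with uniform variables a *commitment* if these are existential, and a *challenge* if they are universal.

**Lemma 3 (Challenges).** *An overlapping set contains at most one challenge token. If it contains an old challenge token, then it contains no new token with an existential variable.*

**Definition 7 (Scripted Game).** For shallow $\varphi$, the *scripted game* adds the following rules.

When a move $M_i$ contains a new challenge token, Spoiler reveals an infinite *script* $w_0w_1\cdots$ before Builder replies. Each letter assigns a *source* to every universal variable $x$ of the challenge. A source for $x$ is either $0$ or a pair $(\xi,y)$, where $\xi$ is a commitment with a token in $M_i$ and $y$ is a variable of $\xi$ with $o(y)=o(x)$.

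In each round $i+j$, with $j\geq1$, in which this challenge is still continued, rigid pairs in the same class must have the same source. Here $w_j$ gives the sources for the challenge, and a variable $y$ of an old commitment $\xi$ has source $(\xi,y)$. The letter $w_0$ is unused.

Given a model, Builder wins by following a path on which all the selected witnesses are played together.

**Theorem 1 (From Models to Games).** *Let $\varphi$ be satisfiable. If it is layered, Builder wins the obligation game. If it is shallow, Builder wins the scripted game.*

## 6 Model Properties

Fix a deterministic parity automaton for $\mathit{Win}$, as in (F1). A *vertex* consists of the current type, the previous move, and the current state of this automaton. Its priority is that of the state. There are $2^{2^{O(|\varphi|)}}$ vertices and $2^{O(|\varphi|)}$ priorities, and the obligation game becomes a finite parity game.

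**Finite-model property.** We turn a strategy of Builder into a CGS in which every decision determines a move of Spoiler. To enforce (O3), each state holds a hidden key, which a starting witness must quote. The existential variables of a running witness steer the next key away from the guesses of its uniform universal variables.

**Theorem 2 (Layered Finite-Model Property).** *A layered sentence is satisfiable iff Builder wins its obligation game. In that case, it has a model with at most doubly exponentially many states and actions.*

**Unbounded models.** The scripted game is infinite, but a script is forgotten when its challenge ends. We can therefore summarize the play between such moments, as is done for procedure calls in pushdown games [23].

A *checkpoint* is a vertex together with a legal move containing no old challenge token. If this move contains no challenge token at all, we give it a trivial script. A *segment* starts at a checkpoint and continues until the next one, or forever.

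**Definition 8 (Certificates).** A *certificate* consists of an initial type containing $\varphi$, a set $C$ of checkpoints that includes all those possible in round $0$, and a set $R$ of priority-labeled edges on $C$, such that the following hold.

1. On every cycle of $R$, the largest label is even.
2. For every $c\in C$ and every script, Builder can ensure one of two results for the segment from $c$. Either it is infinite and satisfies the parity condition, or it ends at some $c'$ with $(c,p,c')\in R$, where $p$ is the largest priority met after $c$.

**Theorem 3 (Shallow Models).** *A shallow sentence is satisfiable iff it has a certificate.*

The models built for this theorem have infinitely many actions. This cannot be avoided.

**Theorem 4 (Shallow Negative Model Property).** *Some satisfiable shallow sentence has neither a bounded model nor a model with finitely many states.*

## 7 Satisfiability Procedure

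**Decidable fragments.** For layered sentences, it is enough to solve the obligation game. The procedure never enumerates actions.

**Theorem 5 (Layered Satisfiability).** *Satisfiability of layered sentences is 2ExpTime-complete.*

For shallow sentences, checking a certificate is a universality problem for word automata. The lower bound shows that this extra cost is necessary.

**Theorem 6 (Shallow Satisfiability).** *Satisfiability of shallow sentences is 2ExpSpace-complete. Hardness holds with a single observation other than $\top$.*

**Undecidable fragments.** With two alternations, several witnesses that answer uniform universal strategies can run side by side. If one of (L1)–(L3) fails, each of them can be made to store a natural number.

**Theorem 7 (Necessity of the Conditions).** *Impose any two of* (L1)–(L3). *Then satisfiability is $\Sigma^1_1$-hard, even for prefixes with at most two alternations.*

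Call a sentence *plain* if, before normalization, each agent has a fixed observation other than $\top$, carried by all variables bound to that agent. Different agents may have the same observation.

**Corollary 1 (Classification).** *Satisfiability of plain sentences has the complexities in the table of Section 1.*

## A Proofs of Section 4

**Proof of Lemma 1.** Fix the strategies outside the last block. Any choice of strategies for that block gives a path $\pi$. Replace each chosen $f$ by the blind strategy that plays $f(\pi_0\cdots\pi_j)$ at step $j$. The resulting path is again $\pi$. Hence the set of paths over which the block quantifies does not depend on its observations. ∎

**Proof of Lemma 2.** Consider the turn-based game in which, at each track from $s$, two players assign actions to the variables of $\wp_2$ in order. The first player handles the existential variables and the second the universal ones. These actions and the fixed strategies determine the next state. The first player wins if the path satisfies $\psi$.

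A position consists of a track and the actions chosen so far in the current step. The track determines the state of a deterministic parity automaton for $\psi$, so (F2) applies.

Suppose that the second player has a positional winning strategy. For a universal variable $x$, given strategies for the earlier variables, let $x$ play on each track the answer prescribed to their actions on that track. This strategy is admissible because $x$ is informed. These responses falsify $\psi$ against all choices for the existential variables, contrary to the hypothesis. Thus the first player has a positional winning strategy, which is a local witness. ∎

## B Proofs of Section 5

**Proof of Lemma 3.** Suppose that $\kappa\neq\kappa'$ are challenge tokens in an overlapping set. Choose agents $a$ and $a'$ bound to existential variables in $\kappa$ and $\kappa'$, respectively. By (O1), $a$ is bound to a universal variable in $\kappa'$, and so is $a'$ in $\kappa$. Their classes then lie on a cycle, contradicting (O2).

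If an old challenge token is present, every class is either owned by it or contains one of its rigid pairs. By (O1) and (O3), no new token can own a class. ∎

**Proof of Theorem 1.** Fix a model and one of its actions $\alpha_0$. Builder constructs a path $s_0s_1\cdots$ and plays as $t_j$ the set of subsentences true at $s_j$.

A token $(\xi,\mathrm{new})\in M_i$ starts an *instance* of $\xi$, which runs for as long as $(\xi,\mathrm{old})$ is played. Note that $\xi$ holds at $s_i$. If $\xi$ has no existential variable, then it has no uniform variable either, and its instances only need the decisions to respect its binding. Otherwise, (O1) ensures that at most one instance of $\xi$ runs in each round.

When an instance starts, Builder assigns strategies to its uniform variables. For each existential one, he chooses a witness given the earlier strategies. He then fixes a local witness for the informed part by Lemma 2. The strategies are translated as the path grows.

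It suffices to choose, in every round, a decision that is constant on classes and respects the strategies and local witnesses of all running instances. Lemma 2 then gives the goal of each instance that runs forever. We maintain the following invariant:

$$\text{rigid pairs in the same class prescribe the same action.}\tag{I}$$

In round $j$, visit the classes in a topological order of the graph in (O2), and give each an action $\alpha$ as follows.

1. If the class contains a rigid pair, use the action it prescribes. By (I) and (O3), this also respects the owner, if there is one.
2. Otherwise, suppose that it has an owner $(\kappa,y)$. All variables preceding $y$ have been treated. If $y$ is uniform, then $\kappa$ is new, so choose a witness for $y$ and use its first action. If $y$ is informed, all uniform variables of $\kappa$ have strategies, so use the local witness.
3. In the remaining case, use $\alpha_0$.

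Before leaving the class, we give a strategy with first action $\alpha$ to each uniform universal variable $x$ of a new token lying in it.

*Layered case.* By (L2), the class consists of one agent. If it contains a rigid pair or a uniform owner, give $x$ the current strategy of that pair. This strategy is $o(x)$-uniform by (L3). Otherwise, give $x$ the constant strategy $\alpha$. By induction on rounds and by (O3), all uniform variables that running instances bind to the same agent have the same current strategy. This implies (I) in the next round.

*Shallow case.* Here $x$ belongs to a new challenge. The witnesses of new commitments depend on no universal variable, so we fix them at the beginning of the round. Let $x$ play $\alpha$ at its step $0$. At its step $k\geq1$, let it play $\alpha_0$ if $w_k(x)=0$. If $w_k(x)=(\xi,y)$, let it follow the strategy of $y$ in the instance of $\xi$ running in round $j$. All the strategies being copied are $o(x)$-uniform, and the choice among them depends only on $k$. Hence the result is $o(x)$-uniform.

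By Lemma 3, no commitment restarts while the challenge is continued. So rigid pairs with the same source prescribe the same action, and Definition 7 gives (I). In a move without an old challenge token, all rigid pairs are owners, and (I) follows from (O1). ∎

## C Proofs of Section 6

**Declarations.** Both model constructions use the following version of the cycle-breaking device of [16]. Let $\mathrm{Cyc}$ be the set of sequences $(\kappa_j,x_j,y_j)_{0\leq j<m}$, with $1\leq m\leq n$, such that $y_j$ is existential in the token $\kappa_j$, the variable $x_j$ precedes it, and the pairs $(\kappa_j,y_j)$ are distinct. This set has exponential size.

Given a finite set $K$ of *keys*, a *declaration* consists of:

- a *claim*, which is either $\bot$ or a pair $(\kappa,y)$;
- a *guess*, which is a key;
- a bit $b_\gamma$ for every $\gamma\in\mathrm{Cyc}$.

Suppose that every agent makes a declaration. A token $\kappa$ is *declared* if agents sharing a variable in $\kappa$ make the same declaration, and each existential variable $y$ of $\kappa$ claims $(\kappa,y)$ and satisfies
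$$b_\gamma(y)=\begin{cases}1-b_\gamma(x)&\text{if }j=0,\\ b_\gamma(x)&\text{if }j>0,\end{cases}$$
whenever $(\kappa,x,y)$ is entry $j$ of $\gamma$. There is at most one such equation for each $\gamma$. Hence $y$ can always compute suitable bits from those of the earlier variables. When it does so, we set the unconstrained bits to $0$.

**Lemma 4 (Declared Tokens).** *Every set of declared tokens satisfies* (O1) *and* (O2), *and declarations are constant on its classes.*

*Proof.* Constancy follows from the definition of classes. Two owners of one class would have different claims, which gives (O1). A simple cycle of classes yields some $\gamma\in\mathrm{Cyc}$ with $[\kappa_j,y_j]=[\kappa_{j+1},x_{j+1}]$, indices being taken modulo $m$. Adding its equations modulo $2$ gives $0=1$. ∎

**Proof of Theorem 2.** By Theorem 1, it remains to build a model from a winning strategy of Builder, which we take to be positional.

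*The structure.* Let $|K|=n^2+1$. States are pairs $(v,k)$, where $v$ is a vertex reachable under the strategy and $k$ is a key. They are labeled according to the type of $v$. The initial state has the initial vertex and any key. Every $\sim_o$ with $o\neq\top$ is total, so uniform variables range over blind strategies.

An action is a declaration together with a *forecast*, which is a set of at most $n$ keys. Given a state $(v,k)$ and a decision, a token is *active* if:

- it is available at $v$ and declared;
- its non-rigid existential variables guess $k$;
- its rigid universal variables do not guess $k$.

The set $M$ of active tokens satisfies (O1) and (O2) by Lemma 4. It also satisfies (O3): a rigid existential pair is the only owner of its class, and a rigid universal pair makes a different guess from any non-rigid owner. So $M$ is a legal move.

The next vertex is given by Builder's reply to $M$. The next key is the least one outside all $n$ forecasts. Every path thus continues a play consistent with Builder's strategy.

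*Correctness.* We claim that if the type of a state $s$ requires $\xi$, then the existential variables of $\xi$ can make $(\xi,\mathrm{new})$ active at step $0$ and $(\xi,\mathrm{old})$ active at every later step. Given strategies for the earlier variables, an existential variable $y$ acts as follows at step $j$.

- It makes the claim and computes the bits for the appropriate token.
- It guesses the current key if it is informed, and the key of $s$ if it is uniform.
- It forecasts the guesses made at step $j+1$ by the uniform universal variables preceding it.

The forecast is well defined because those variables are blind. If $y$ is uniform, all earlier variables are blind by (L1), and so is the strategy just defined. Since the last block is informed, every uniform universal variable precedes some existential one. Therefore it misses the key at every step after the first. This proves the claim.

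As $\mathit{Win}$ holds, the types along the resulting path satisfy $\psi_\xi$. By induction on subsentences, each subsentence now holds at a state iff it belongs to the type of that state. For a principal subsentence, apply the claim to whichever of its two obligations is required. In particular, $\varphi$ holds initially. The size bounds follow from those on vertices and on $\mathrm{Cyc}$. ∎

**Proof of Theorem 3.**

*[Only if].* The scripted game is a parity game whose positions also carry the unread part of the script. Checkpoints are positions without a script. By Theorem 1 and (F2), Builder has a positional winning strategy.

Let $C$ consist of the checkpoints reachable under this strategy, and let $R$ record the endpoints and largest priority of each finite segment consistent with it. Condition 2 of Definition 8 is immediate. Any cycle of $R$ can be repeated forever in a play consistent with the strategy, which gives condition 1.

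*[If].* Fix a certificate. We first represent Builder's answers to all scripts by countable trees.

For $c\in C$ and a fixed script, condition 2 describes a parity game whose positions record the round, the vertex, the largest priority seen so far, and possibly the current move. By (F2), Builder wins it with a sequence of *tables* $\beta_0\beta_1\cdots$. Each table maps a vertex, a priority, and a move to a type, so there are finitely many tables.

Let $L_c$ be the set of words $(w_0,\beta_0)(w_1,\beta_1)\cdots$ in which the tables win against the script. A universal parity automaton recognizes $L_c$ by following all moves of Spoiler. By (F3), a nondeterministic Büchi automaton recognizes it too.

Annotate the words of $L_c$, in all possible ways, with an accepting run and with the distance from each position to the next accepting one. Let $Y_c$ be the tree of finite prefixes of these annotated words, whose letters we call *entries*. This tree is countable, and each node lies on an infinite branch. Since the distances force acceptance, its infinite branches project exactly onto $L_c$.

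*The structure.* Let $|K|>n\,|\mathrm{Obs}|$. A state consists of:

- a finite sequence of types and moves ending with a type, which gives the labeling;
- a node of $Y_c$, where $c$ is the last checkpoint of the sequence;
- a vector of keys $\nu:\mathrm{Obs}\to K$.

The initial state has only the initial type and an arbitrary $\nu$, and we keep only reachable states. For $o\neq\top$, two states are $\sim_o$-equivalent iff they agree on $\nu(o)$.

An action consists of a declaration, a proposed vector of keys, and a proposed entry. For every challenge, choose as its *leader* an agent bound to its last variable. Given a state and a decision, a token is *active* if the following hold.

1. It is available and declared.
2. Each existential variable $y$ guesses $\nu(o(y))$ if it is rigid, and $\nu(\top)$ otherwise.
3. No rigid universal variable $x$ guesses a key $\nu(o')$ with $o'\neq o(x)$.
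4. If it is an old challenge token, the leader's entry extends the current node in $Y_c$, and its script letter is the *observed letter*.

The observed letter assigns to $x$ the source $(\xi,y)$ if this is a permitted source for $x$ at $c$, and $x$ claims $((\xi,\mathrm{old}),y)$ and guesses $\nu(o(x))$. Otherwise it assigns $0$.

Let $M$ be the set of active tokens. If $M$ contains an old challenge token, extend the current node by the leader's entry. Otherwise $M$ gives a new checkpoint $c'$, and the node becomes a child of the root of $Y_{c'}$. We use the leader's entry if $M$ contains a challenge token and that entry is such a child. In all other cases we use a fixed child.

The table in the chosen entry gives the next type. The next vector of keys is the leader's proposal if $M$ contains a challenge token, and is unchanged otherwise.

*All moves are legal.* As in Theorem 2, any set of tokens satisfying items 1–3 is overlapping. Suppose that $M$ contains an old challenge token, and consider two distinct rigid pairs in one class. They make the same declaration, and by (O1) one of them is a variable $x$ of the challenge.

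If the other is a variable $y$ of a commitment $\xi$, items 2 and 3 give $o(x)=o(y)$. By Lemma 3, $\xi$ already had a token at $c$. Hence the observed source of $x$ is $(\xi,y)$.

If both belong to the challenge and one has a non-zero source, item 3 forces their observations to coincide. Their sources then coincide as well. Thus Definition 7 is respected.

*All paths satisfy $\mathit{Win}$.* An infinite segment follows a branch of $Y_c$, and a finite segment follows a prefix of a branch. So the former satisfies the parity condition, and the latter follows an edge of $R$. In particular, every checkpoint reached lies in $C$, and the construction is well defined. A path with infinitely many segments satisfies the parity condition by condition 1.

*Correctness.* As in Theorem 2, it remains to show that an obligation required at $s$ can keep its tokens active forever. For informed obligations and commitments, the existential variables make the required claims, compute their bits, and guess as in item 2. For a commitment these strategies are uniform: the bits depend only on the step, the first guess is fixed by $s$, and each later guess is a key that the variable observes.

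For a challenge, fix the strategies of its universal variables. The action of such a variable $x$ depends only on the sequence of keys $\nu(o(x))$. Choose the future vectors $\nu_1,\nu_2,\ldots$ successively so that item 3 holds. This is possible because a uniformly random next vector violates item 3 with probability at most $n\,|\mathrm{Obs}|/|K|<1$.

These vectors determine all actions of the universal variables, and hence suitable declarations for the existential ones. They also determine the first move. Indeed, Lemma 3 prevents an old challenge token from satisfying items 1–3 at that step, so the proposals do not affect this move. We therefore know the checkpoint $c$ and all subsequent observed letters, which form a script.

By condition 2, some branch of $Y_c$ carries this script. At step $j$, let the leader's variable propose $\nu_{j+1}$ and entry $j$ of that branch. The challenge then stays active forever. The induction on subsentences concludes as before. ∎

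**Spelling words.** For atoms $f,e_1,\ldots,e_m$ and agents $a,a',a_1,\ldots,a_m,b$, put
$$\theta_m=(\exists^oa\,\exists^oa'\,\mathsf{XG}f)\wedge\mathsf{AG}\bigwedge_{k}\big((\forall(a_k{=}a)\,\mathsf Xe_k)\wedge(\forall(a_k{=}a')\,\mathsf X(f\to\neg e_k))\big),$$
$$\mathcal W\psi=\forall^oa\,\forall^oa'\,\forall^oa_1\cdots\forall^oa_m\,\exists b\ \psi .$$
All the prefixes displayed here are allowed in shallow sentences.

Call a CGS *standard* if $\mathrm{Ac}=\mathbb N$, the relation $\sim_o$ is total, and transitions behave as follows. After a step, $f$ holds iff $a$ and $a'$ acted differently, and $e_k$ holds iff $a_k$ and $a$ acted alike. The rest of the new state depends only on the old state, the new values of the $e_k$, and the action of $b$.

**Lemma 5 (Spelling Words).** *In a model of $\theta_m\wedge\mathcal W\psi$, every infinite word over $2^{\{e_1,\ldots,e_m\}}$ is spelled, from position $1$, by a path from $s_0$ satisfying $\psi$. Conversely, a standard CGS satisfies $\theta_m$. It also satisfies $\mathcal W\psi$ if, for every word, some sequence of actions of $b$ ensures $\psi$ when that word is spelled.*

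*Proof.* Let $a$ and $a'$ follow the witnesses for $\mathsf{XG}f$. Let $a_k$ copy the strategy of $a$ at the steps that must produce $e_k$, and that of $a'$ at the others. These strategies are $o$-uniform and spell the word, so $\mathcal W\psi$ gives the path. In a standard CGS, $\theta_m$ is immediate, and the universal strategies in $\mathcal W\psi$ are blind, so they determine the word in advance. ∎

**Proof of Theorem 4.** Consider
$$\theta_1\wedge\mathcal W(\mathsf{XF}e_1\to\mathsf{XG}p)\wedge\mathsf A(\mathsf{XG}p\to\mathsf{XF}e_1).$$
It has a standard model in which $b$ first announces a deadline, and $p$ becomes false exactly when $e_1$ has not appeared by that deadline.

In any model, Lemma 5 gives arbitrarily long tracks from $s_0$ with $p\wedge\neg e_1$ at all positive positions. If there are finitely many actions or states, König's lemma gives an infinite such path. This violates the last conjunct. ∎

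## D Proofs of Section 7

**Proof of Theorem 5.** By Theorem 2, it suffices to solve the obligation game. It has doubly exponentially many positions and exponentially many priorities, and the legality of a move can be checked in polynomial time. So (F2) gives the upper bound. The lower bound is inherited from CTL\* [22]. ∎

**Proof of Theorem 6.**

*[Upper bound].* Guess a certificate, which has doubly exponential size, and check condition 1 directly. For each $c\in C$, condition 2 states the universality of an alternating parity automaton that reads the script. Its states are pairs of a vertex and the largest priority seen so far. It branches universally on Spoiler's moves and existentially on Builder's replies. On reaching a checkpoint, it accepts or rejects according to $R$. This automaton has doubly exponential size. Theorem 3, (F3), and Savitch's theorem give the bound.

*[Lower bound].* The usual encoding of space-bounded machines [12] shows that the following problem is 2ExpSpace-complete. We are given tiles, horizontal and vertical matching relations, the tiles permitted on each border, and $k$ in unary. The question is whether some rectangle of width $2^{2^k}$ can be tiled. We reduce its complement.

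Encode a tiling row by row, using $2^k$ letters for each cell, and append a letter $\mathit{end}$. Letter $j$ of a cell carries:

- the tile, and the index $j$ written in binary with atoms $i_1,\ldots,i_k$;
- an atom $\mathit{bit}$, giving bit $j$ of the column number;
- an atom $\mathit{carry}$, true iff all lower bits are $1$.

A row ends at a letter with maximal index at which $\mathit{bit}$ and $\mathit{carry}$ both hold. Use all these atoms as $e_1,\ldots,e_m$ in Lemma 5.

An LTL formula $\mathit{wf}$ of polynomial size states that $\mathit{end}$ occurs and that the word before it is a non-empty sequence of correctly formed cells. It also states that the first and last cells have the least and greatest column number, and that the horizontal and border conditions hold. A word satisfying $\mathit{wf}$ encodes a tiling unless it has one of two errors:

1. two consecutive cells have an incorrect increment at some index;
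2. two cells in adjacent rows have equal column numbers and do not match vertically.

Take fresh atoms $m_1$, $m_2$, and $\mathit{stop}$. An LTL formula $\mathit{err}_1$ of polynomial size states that $m_1$ and $m_2$ mark one letter each and that these witness the first error. Since the marks are unique, equality of indices is expressed by $\bigwedge_h(\mathsf F(m_1\wedge i_h)\leftrightarrow\mathsf F(m_2\wedge i_h))$. Similarly, $\mathit{err}_2$ states that $m_1$ marks exactly one whole cell, that $m_2$ marks exactly one whole cell in the next row, and that their tiles do not match vertically. Both formulas place the marks before the first $\mathit{end}$.

We compare the two column numbers along side branches, in the manner of [22]. The formula $\mathit{at}(p)=\neg\mathit{stop}\ \mathsf U\,(p\wedge\neg\mathit{stop}\wedge\mathsf X\mathit{stop})$ reads $p$ just before the first $\mathit{stop}$. Put
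$$\chi=\Big(\mathit{at}(m_2)\wedge\bigwedge_h(i_h\leftrightarrow\mathit{at}(i_h))\Big)\to(\mathit{bit}\leftrightarrow\mathit{at}(\mathit{bit})),$$
$$\mathit{cmp}=(\neg\mathit{stop}\ \mathsf U\ \mathit{end})\wedge\mathsf G(m_2\to\mathsf{EX}\mathit{stop})\wedge\mathsf G(m_1\to\mathsf A\chi).$$
The required sentence is
$$\theta_m\wedge\mathcal W\,\mathsf X\big(\neg\mathit{wf}\vee\mathit{err}_1\vee(\mathit{err}_2\wedge\mathit{cmp})\big).$$

Suppose that it has a model and that a tiling exists. By Lemma 5, a path spelling the encoding must satisfy $\mathsf X(\mathit{err}_2\wedge\mathit{cmp})$. From any letter marked $m_1$, follow this path to the letter marked $m_2$ with the same index, and then move to a $\mathit{stop}$ successor. By $\chi$, the two bits agree. So the marked cells have the same column number, a contradiction.

Suppose instead that no tiling exists. Take the standard CGS in which the first action of $b$ announces a finite marked word. The states follow this word and carry its marks. They enter an unmarked $\mathit{stop}$ mode forever when the actual letter differs from the announced one, when the word is exhausted, or when $b$ asks to stop.

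Given a word satisfying $\mathit{wf}$, let $b$ announce its prefix through $\mathit{end}$, with an error marked, and never ask to stop. If the error is of the second kind, $\mathit{cmp}$ holds, because every path from a marked state follows the announced word until it stops. Lemma 5 gives a model. ∎

**Timers.** To prove Theorem 7, we define three kinds of *timer*, each violating just one of (L1)–(L3). A timer has an agent $b$, some *watched* agents, and possibly some helpers. It uses propositions $e$ (early), $l$ (late), $r$ (reset), and $c$ (counting).

- *Order timer*, violating (L1). The watched agents are $a,a'$, and the helpers are $h,h'$. With $e=f\wedge g$ and $l=f'\wedge g'$, the axioms are
$$\forall h\,\exists^oa\,\mathsf{XG}f,\qquad\forall h'\,\exists^oa'\,\mathsf{XG}f',\qquad\forall a'\,\exists h\,\mathsf Xg,\qquad\forall a\,\exists h'\,\mathsf Xg'.$$
- *Sharing timer*, violating (L2). The watched agents are $a,a'$, and the axioms are
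$$\exists^oa\,\exists^oa'\,\mathsf{XG}e,\qquad\forall(a{=}a')\,\mathsf Xl.$$
- *Observation timer*, violating (L3). The watched agent is $a$, the helper is $h$, and the axioms are
$$\exists^oa\,\mathsf{XG}e,\qquad\forall^{o'}a\,\exists^{o'}h\,\mathsf{XXG}l.$$

Every timer also has the *counting axiom*
$$\forall^oa\,\forall^oa'\,\exists^ob\ \mathsf X\big(r\wedge\mathsf{XG}\neg r\wedge\mathsf G(e\to c)\wedge\mathsf G(l\to\neg c)\big),$$
where $\forall^oa'$ is omitted for the observation timer.

We use six timers of the same kind, with disjoint agents and atoms. Observation timers also have disjoint observation symbols. Let $\Theta$ be the conjunction of all their axioms. Recall that the agents not mentioned in an axiom are quantified universally at its end.

**Lemma 6 (Setting a Timer).** *Suppose that $\mathsf{AG}\Theta$ holds at $s$. For each timer and each $m\geq1$, its agents have a profile whose outcomes from $s$ satisfy the following at positive positions: $r$ holds exactly at position $1$, and $c$ holds exactly at positions $1,\ldots,m$.*

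*Proof.* It suffices to find $o$-uniform strategies for the watched agents, and arbitrary ones for the helpers, that ensure $e$ at positions $1,\ldots,m$ and $l$ afterwards. The counting axiom then supplies the strategy of $b$. Fix an action $\alpha_0$. To *cut* a strategy means to follow it at steps $0,\ldots,m-1$ and to play $\alpha_0$ afterwards. This preserves uniformity.

For the sharing timer, cut both witnesses of the first axiom.

For the observation timer, let $a$ cut the witness of the first axiom. At position $m-1$, its remaining actions are known and form a blind strategy. From there, let $h$ follow the answer to this strategy given by the second axiom.

For the order timer, apply the last two axioms to constant strategies. At each reachable state, they let $h$ answer any action of $a'$ so as to ensure $g$, and let $h'$ answer any action of $a$ so as to ensure $g'$. Choose strategies in the following order.

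1. Agent $h'$ always plays its answer to $\alpha_0$.
2. Agent $a'$ follows the witness of the second axiom against $h'$.
3. Agent $h$ always answers the current action of $a'$.
4. Agent $a$ cuts the witness of the first axiom against $h$.

Then $f'$ and $g$ hold at all positive positions, $f$ holds at positions $1,\ldots,m$, and $g'$ holds afterwards. ∎

**Lemma 7 (Buffered Timers).** *For every non-decreasing $N:\mathbb N\to\mathbb N_{>0}$, there is a CGS satisfying $\Theta$ everywhere with the following properties. Its states have a clock that starts at $0$ and increases by one at each step. At clock value $j$, each timer has a buffer in $\{0,1\}^{N(j)}$ whose first bit is the value of $c$. Unless $r$ holds in the next state, the next buffer extends the current one with its first bit removed.*

*Proof.* Let $\mathrm{Ac}=\mathbb N$, and run the six timers independently. The action of $b$ encodes a flag and a proposed buffer. If the flag is set, $r$ becomes true and the proposal replaces the buffer. Otherwise, $r$ becomes false, the first bit is removed, and only the missing final bits are taken from the proposal.

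For the sharing and order timers, let $\sim_o$ be total. After a decision $d$, the sharing timer has $e$ if $d(a)\neq d(a')$, and $l$ otherwise. In the order timer, the atoms $f,f',g,g'$ record, respectively,
$$d(a)>d(h),\qquad d(a')>d(h'),\qquad d(h)>d(a'),\qquad d(h')>d(a).$$
There are finitely many tracks of each length from any state. So a blind strategy can exceed a given informed strategy at every step, which verifies the first two axioms of the order timer. The other axioms specific to these two timers are immediate.

For their counting axioms, let $P_j$ be the truth value at step $j$ of $d(a)\neq d(a')$ for the sharing timer, and of $d(a)>d(a')$ for the order timer. At position $j+1$, $e$ implies $P_j$ and $l$ implies $\neg P_j$. The blind strategies of the watched agents determine all $P_j$. Thus $b$ can set the flag only at step $0$ and propose $P_jP_{j+1}\cdots$ at step $j$.

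The observation timer also stores two distinct numbers $\nu$ and $\mu$. Its observation $o$ sees only $\nu$, while $\sim_{o'}$ is total. After a step, $e$ holds iff $a$ played the old $\nu$, and $l$ holds iff it played the old $\mu$. The new $\mu$ is the action of $h$. The action of $b$ additionally offers two distinct numbers, and the new $\nu$ is the first of these that differs from the new $\mu$.

The first axiom holds by letting $a$ repeat $\nu$. The second holds by letting $h$ play the next action of the blind strategy of $a$.

For the counting axiom, fix a starting state and an $o$-uniform strategy of $a$. Let $P_i(\nu_1,\ldots,\nu_i)$ tell whether it repeats $\nu$ at step $i$. Again, $e$ implies $P_i$ and $l$ implies $\neg P_i$ at position $i+1$. Fix a non-principal ultrafilter on $\mathbb N$. Put $P_{i,i}=P_i$, and for $j<i$ let $P_{i,j}(\bar\nu)$ be the value taken by $P_{i,j+1}(\bar\nu,\nu)$ on a set of numbers $\nu$ belonging to the ultrafilter.

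At step $j$, having seen $\bar\nu=(\nu_1,\ldots,\nu_j)$, agent $b$ proposes the buffer $P_{j,j}(\bar\nu)P_{j+1,j}(\bar\nu)\cdots$, setting the flag only if $j=0$. It offers two numbers $\nu$ such that $P_{i,j+1}(\bar\nu,\nu)=P_{i,j}(\bar\nu)$ for all $i>j$ covered by this proposal. They exist because a finite intersection of sets in the ultrafilter is infinite.

Each proposal therefore agrees with the retained part of the previous one, and $c$ has value $P_j$ at position $j+1$. This strategy of $b$ is $o$-uniform. ∎

**Proof of Theorem 7.** It is $\Sigma^1_1$-hard to decide whether a nondeterministic two-counter machine has a run that visits instruction $0$ infinitely often [2]. We view configurations as triples in $\mathbb N^3$, with the instruction first. We may assume that each configuration $C$ has successors $\mathrm{next}_0(C)$ and $\mathrm{next}_1(C)$, possibly equal.

Divide the six timers into *banks* $0$ and $1$, with atoms $r_{i,k}$ and $c_{i,k}$ for $i\in\{0,1\}$ and $k\in\{1,2,3\}$. An LTL formula $p$ *shows* $m$ on a path if it holds exactly at the first $m$ positions. The formula $p\,\mathsf U\,\mathsf G\neg p$ states that $p$ shows some number. Equality and successor are expressed by $\mathsf G(p\leftrightarrow q)$ and $q\wedge\mathsf G(p\leftrightarrow\mathsf Xq)$, and constants by nested $\mathsf X$.

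Hence there are LTL formulas $\mathit{Init}(\bar p)$, stating that a triple shows the initial configuration, and $\mathit{Next}_\eta(\bar p,\bar q)$, stating that two triples show some $C$ and $\mathrm{next}_\eta(C)$. Take a fresh atom $z$, write $z^1=z$ and $z^0=\neg z$, and put

$$\begin{aligned}
\mathit{quiet}&=\mathsf{XG}\textstyle\bigwedge_{i,k}\neg r_{i,k},\qquad \mathit{ph}_i=\bigwedge_k(r_{i,k}\wedge\neg r_{1-i,k}),\\
\mathit{step}_{i,\eta}&=\mathsf E\big(\mathit{quiet}\wedge\mathit{Next}_\eta(\bar c_i,\mathsf X\bar c_{1-i})\big),\\
\mathit{run}&=\mathit{ph}_1\wedge\mathsf E\big(\mathit{quiet}\wedge\mathit{Init}(\mathsf X\bar c_1)\big)\wedge\mathsf G\textstyle\bigwedge_{i,\eta}\big(\mathit{ph}_i\wedge z^\eta\to\mathsf X(\mathit{ph}_{1-i}\wedge\mathit{step}_{i,\eta})\big),\\
\mathit{rec}&=\mathsf{GF}\textstyle\bigvee_i(\mathit{ph}_i\wedge\mathsf X\neg c_{i,1}).
\end{aligned}$$

The sentence $\mathsf{AG}\Theta\wedge\mathsf{AXX}(\mathit{run}\to\mathit{rec})$ has at most two alternations in each prefix and violates only the chosen condition. We show that it is satisfiable iff the machine has a recurring run.

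*[Only if].* We build a path in a model. Let $C_0=C_1$ be the initial configuration. For $t\geq2$, let $C_t=\mathrm{next}_\eta(C_{t-1})$, where $\eta$ is the value of $z$ at position $t$. At position $t$, let timer $k$ of bank $t\bmod2$ start the profile of Lemma 6 for $C_t(k)+1$ and follow it for two steps.

For $t\geq1$, position $t+1$ satisfies $\mathit{ph}_{t\bmod2}$. Continuing the current profiles of both banks forever from there gives a path satisfying $\mathit{quiet}$. On this path, $\bar c_{(t-1)\bmod2}$ shows $C_{t-1}$ and $\mathsf X\bar c_{t\bmod2}$ shows $C_t$.

Thus the constructed path satisfies $\mathsf{XX}\mathit{run}$, and hence $\mathsf{XX}\mathit{rec}$. Since $c_{t\bmod2,1}$ fails at position $t+2$ iff $C_t(1)=0$, the run $C_1C_2\cdots$ is recurring.

*[If].* Let $C_1C_2\cdots$ be a recurring run. Apply Lemma 7 with $N(t+1)\geq\max_kC_t(k)+2$, and let $z$ at clock value $t+1$ give the choice leading from $C_t$ to $C_{t+1}$.

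Consider a path satisfying $\mathsf{XX}\mathit{run}$. For $t\geq1$, position $t+1$ satisfies $\mathit{ph}_{t\bmod2}$. We claim that, at this position, the buffer of timer $k$ in bank $t\bmod2$ begins with $1^{C_t(k)}0$ after its first bit.

On a path satisfying $\mathit{quiet}$, each atom $c$ starts by spelling the current buffer. So $\mathit{Init}$ gives the claim for $t=1$. If it holds for $t$, then at position $t+2$ the same bank has not been reset, and its buffers begin with $1^{C_t(k)}0$. The path witnessing $\mathit{step}$ must therefore show $C_t$ and $C_{t+1}$. The other bank's buffers are long enough, so the claim follows for $t+1$.

Since $C_t(1)=0$ infinitely often, the path satisfies $\mathsf{XX}\mathit{rec}$. ∎

**Proof of Corollary 1.** After normalization, a plain sentence is layered if it has no sharing or no alternation. It is shallow if it has at most one alternation. Theorems 5 and 6 give the upper bounds.

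For the lower bounds, give every agent the same observation $o$. By Lemma 1, we may put $o$ on all last blocks. Then CTL\* sentences become plain without sharing or alternation. The sentences in the reduction of Theorem 6 become plain with one alternation, and those built from sharing timers in Theorem 7 become plain with two. ∎
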